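\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setting}[thm]{Setting}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
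\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\title[Surface groups as discontinuous groups]{Surface groups as discontinuous groups for homogeneous spaces of reductive type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okuda proved that a semisimple symmetric space $G/H$ with a non-virtually abelian discontinuous group also admits closed surface groups as discontinuous groups. We extend this to every reductive subgroup $H$, provided that $G$ has no simple factor in an explicit list of split and nearly split real forms. In particular, the result holds for all complex semisimple groups. We also show that surface groups act properly on Okuda's homogeneous space of $SL(5,\R)$, which has no proper $SL(2,\R)$-action. For symmetric spaces, we obtain Zariski-dense discontinuous surface groups of every genus $g\geq 2$.
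\end{abstract}

\section{Introduction}

This paper studies proper actions of the fundamental group $\pi_1(\Sigma_g)$ of a closed oriented surface of genus $g\geq2$ on homogeneous spaces $G/H$ of reductive type. We say that \emph{$G/H$ admits $\Gamma$ as a discontinuous group} if $\Gamma$ acts properly discontinuously and freely on $G/H$ through some homomorphism $\Gamma\to G$. Our starting point is the following question.

\begin{prob}\label{prob}
Suppose that $G/H$ admits a discontinuous group which is not virtually abelian. Does it admit a surface group as a discontinuous group?
\end{prob}

Kobayashi \cite{Kob89} determined when $G/H$ has an infinite discontinuous group. Benoist \cite{Ben} determined when it has one which is not virtually abelian; his examples are free groups. For symmetric spaces, Okuda \cite{Oku13} answered Problem \ref{prob} affirmatively by showing that $SL(2,\R)$ itself then acts properly. Kannaka, Okuda and Tojo \cite{KOT} added that the surface group can be made Zariski-dense if its genus is large enough.

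Outside the symmetric case, $SL(2,\R)$ is no longer sufficient. Okuda \cite{Oku16} found a homogeneous space of $SL(5,\R)$ which satisfies Benoist's condition and has no proper $SL(2,\R)$-action. Boche\'nski and Morita \cite{BM} constructed the first spaces on which a surface group acts properly although $SL(2,\R)$ does not. Their surface groups lie in a subgroup locally isomorphic to $O(2,1)\times O(3,1)$ and come from the dominated deformations of Danciger--Gu\'eritaud--Kassel \cite{DGK}. They conjectured that Problem \ref{prob} has a negative answer for some $G/H$ \cite[Conjecture 5.1]{BM}, and asked for the answer for Okuda's space \cite[Problem 5.2]{BM}.

Our first main theorem removes every hypothesis on $H$, for all $G$ outside a list.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $G$ be a connected linear semisimple Lie group whose Lie algebra has no simple ideal isomorphic to one of
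\begin{equation}\label{list}
\begin{gathered}
\fsl(n,\R),\ \fsp(n,\R)\quad(n\geq5),\qquad \fso(p,q)\quad(p\leq q\leq 2p-5),\\
\mathfrak e_{6(6)},\qquad \mathfrak e_{7(7)},\qquad \mathfrak e_{8(8)}.
\end{gathered}
\end{equation}
Then Problem $\ref{prob}$ has an affirmative answer for every reductive subgroup $H$ of $G$.
\end{thm}

Here $\fsp(n,\R)$ has real rank $n$. The theorem covers all complex groups, all unitary and quaternionic groups, and all non-split exceptional groups. It does not settle \cite[Conjecture 5.1]{BM}: we leave Problem \ref{prob} open for the algebras \eqref{list} with general $H$.

We prove three further results, which do reach the algebras \eqref{list}. Okuda's space admits surface groups of every genus (Theorem \ref{thm:okuda}). Every simple group of large real rank has a homogeneous space with proper actions of surface groups but none of $SL(2,\R)$, as conjectured in \cite[Conjecture 5.3]{BM} (Corollary \ref{cor:BM}). Finally, the assumption of large genus in \cite{KOT} can be dropped (Theorem \ref{thm:symm}).

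The proof of Theorem \ref{thm:intro} deforms a Fuchsian representation so that the coordinates of its Cartan projection decrease uniformly on the whole group, at rates $\ep^2\eta^2\gg\ep^2\eta^4\gg\cdots$. The Cartan projection then moves away from any prescribed finite family of hyperplanes. The use of a small, uniformly dominated deformation to leave a hyperplane is taken from \cite{BM}. We obtain uniformity from a second variation formula, in which a Green operator term and a sum of squares have the same sign. This mechanism appears in Wolf's formula for the Hessian of length \cite{Wolf}, and in the work of Yao--Zhang \cite{YZ} on Barbot representations into $SL(3,\R)$. The new point here is to control all coordinates at once, for $\fso(k,2k+1)$ and $\fsu(k,k+2)$ with arbitrary $k$.

Section \ref{s:main} contains the statements, and Section \ref{s:pre} the criteria of Kobayashi and Benoist. In Section \ref{s:proof} we deduce the main theorem from two propositions. The first is proved in Sections \ref{s:def} and \ref{s:cartan}, and the second in Section \ref{s:roots}. Sections \ref{s:okuda} and \ref{s:symm} treat Okuda's space and symmetric spaces.

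\section{Main results}\label{s:main}

\begin{setting}\label{setting}
$G$ is a connected linear semisimple Lie group, and $H$ is a reductive subgroup, that is, a closed subgroup with finitely many components whose Lie algebra $\fh$ is stable under a Cartan involution $\vartheta$ of $\fg$.
\end{setting}

Let $K$ be the maximal compact subgroup defined by $\vartheta$. Extend a maximally split abelian subspace $\fa_\fh$ of $\fh$ to a maximally split abelian subspace $\fa$ of $\fg$. Let $W$ be the Weyl group of $(\fg,\fa)$, let $w_0$ be its longest element, and put $\fb:=\{x\in\fa\mid w_0x=-x\}$.

\begin{thm}\label{thm:main}
In Setting $\ref{setting}$, suppose that no simple ideal of $\fg$ appears in \eqref{list}. Then the following conditions are equivalent:
\begin{enumerate}
\item\label{i:all} $G/H$ admits $\pi_1(\Sigma_g)$ as a discontinuous group for every $g\geq2$ with $2g\geq\rank_\R\fg$.
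\item\label{i:some} $G/H$ admits $\pi_1(\Sigma_g)$ as a discontinuous group for some $g\geq 2$.
\item\label{i:nva} $G/H$ admits a discontinuous group which is not virtually abelian.
\item\label{i:b} $\fb\not\subset W\fa_\fh$.
\end{enumerate}
If $G$ is complex, the restriction $2g\geq\rank_\R\fg$ can be omitted from \eqref{i:all}.
\end{thm}

Theorem \ref{thm:main} rests on a sufficient condition which is valid for every $G$.

\begin{defn}
A subalgebra $\fl$ of $\fg$ is admissible if it is a direct sum of ideals isomorphic to $\fso(k,2k+1)$ or $\fsu(k,k+2)$, with various $k\geq1$, and of at most one ideal isomorphic to $\fsl(2,\R)$.
\end{defn}

Note that $\fso(1,3)\simeq\fsl(2,\C)$. By \cite{Mos}, we may conjugate $\fl$ so that it is $\vartheta$-stable and has a maximally split abelian subspace $\fa_\fl\subset\fa$. We always do so.

\begin{thm}\label{thm:adm}
In Setting $\ref{setting}$, let $\fl$ be an admissible subalgebra with $\fa_\fl\not\subset W\fa_\fh$. Let $g\geq2$, and suppose that $2g$ exceeds the real rank of each simple ideal of $\fl$. Then $G/H$ admits $\pi_1(\Sigma_g)$ as a discontinuous group.
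\end{thm}

For $\fl=\fsl(2,\R)\oplus\fso(1,3)$ and suitable $g$, this is the surface group case of the theorem in \cite[Section 1.3]{BM}.

The next corollary shows that the existence of a proper $SL(2,\R)$-action cannot be added to the conditions of Theorem \ref{thm:main}. The bound $27$ is not meant to be sharp.

\begin{cor}\label{cor:BM}
Every connected linear simple Lie group $G$ of real rank at least $27$ has a reductive subgroup $H$ such that $G/H$ admits $\pi_1(\Sigma_g)$ as a discontinuous group for all $g\geq2$, while no non-compact semisimple subgroup of $G$ acts properly on $G/H$.
\end{cor}

We describe Okuda's space as in \cite[Fact 1.7]{BM}.

\begin{thm}\label{thm:okuda}
Let $G=SL(5,\R)$ and
\[
H=\exp\{\diag(t_1,\dots,t_5)\mid t_1+\dots+t_5=0,\ 3t_1+2t_2+t_3=0\}.
\]
Then $G/H$ admits $\pi_1(\Sigma_g)$ as a discontinuous group for every $g\geq2$.
\end{thm}

Our last result concerns the setting of \cite{Oku13}, with no restriction on $\fg$.

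\begin{thm}\label{thm:symm}
In Setting $\ref{setting}$, suppose that $(G,H)$ is a symmetric pair and that $G/H$ admits a discontinuous group which is not virtually abelian. Then, for every $g\geq2$, there is a Zariski-dense subgroup of $G$ isomorphic to $\pi_1(\Sigma_g)$ which acts properly discontinuously and freely on $G/H$.
\end{thm}

\section{Preliminary results for proper actions}\label{s:pre}

Let $\mu\colon G\to\fa$ be the Cartan projection, so that $h\in K\exp(\mu(h))K$.

\begin{fact}[Kobayashi \cite{Kob89,Kob96}, Benoist \cite{Ben}]\label{fact:proper}
A reductive subgroup $L$ acts properly on $G/H$ if and only if $\fa_\fl\cap W\fa_\fh=\{0\}$. A discrete group $\Gamma$ acts properly on $G/H$ via $\rho\colon\Gamma\to G$ if and only if the distance from $\mu(\rho(\gamma))$ to $W\fa_\fh$ tends to infinity as $\gamma\to\infty$ in $\Gamma$.
\end{fact}

A proper action of a torsion-free discrete group is free.

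\begin{fact}[Benoist \cite{Ben}]\label{fact:Ben}
The space $G/H$ admits a discontinuous group which is not virtually abelian if and only if $\fb\not\subset W\fa_\fh$.
\end{fact}

\begin{defn}
A subspace $\fs\subset\fa$ is transverse to $\varphi\in\fa^*$ if $\varphi(w\fs)\neq\{0\}$ for every $w\in W$.
\end{defn}

\begin{lem}\label{lem:transverse}
We have $\fs\not\subset W\fa_\fh$ if and only if $\fs$ is transverse to some $\varphi\in\fa^*$ which vanishes on $\fa_\fh$.
\end{lem}

\begin{proof}
A real vector space is not a finite union of proper subspaces. Hence $\fs\not\subset W\fa_\fh$ means that $w\fs\not\subset\fa_\fh$ for every $w$. In that case, the forms which vanish on $\fa_\fh+w\fs$ make up a proper subspace of the annihilator of $\fa_\fh$, and we choose $\varphi$ outside these subspaces. The converse is clear.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:adm}}\label{s:proof}

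We use two propositions, proved in Sections \ref{s:cartan} and \ref{s:roots}. For $\gamma\in SL(2,\R)$, let $t(\gamma)$ be the logarithm of its operator norm.

\begin{prop}\label{prop:cartan}
Let $\fl$ be admissible, and let $g\geq2$ be such that $2g$ exceeds the real rank of each simple ideal of $\fl$. Let $\mathcal F$ be a finite set of non-zero linear forms on $\fa_\fl$. Then there exist a cocompact lattice $\Gamma\simeq\pi_1(\Sigma_g)$ of $SL(2,\R)$, a homomorphism $\rho\colon\Gamma\to G$, a map $x\colon\Gamma\to\fa_\fl$ and constants $c,C>0$ such that
\[
\rho(\gamma)\in K\exp(x(\gamma))K,\qquad |\varphi(x(\gamma))|\geq c\,t(\gamma)-C
\]
for all $\gamma\in\Gamma$ and $\varphi\in\mathcal F$.
\end{prop}

\begin{prop}\label{prop:roots}
Let $\fg$ be a non-compact simple Lie algebra not in \eqref{list}, and suppose that $\fb$ is transverse to $\varphi\in\fa^*$. Then there is an admissible $\fl$ such that $\fa_\fl$ is transverse to $\varphi$. Its simple ideals can be taken of real rank at most $\max(1,\rank_\R\fg-2)$, and of real rank one if $\fg$ is complex.
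\end{prop}

\begin{proof}[Proof of Theorem $\ref{thm:adm}$]
Choose $\varphi$ for $\fs=\fa_\fl$ by Lemma \ref{lem:transverse}. Apply Proposition \ref{prop:cartan} to the forms $\varphi\circ w|_{\fa_\fl}$, $w\in W$. Since $\mu(\rho(\gamma))\in Wx(\gamma)$, its distance to $W\ker\varphi\supset W\fa_\fh$ tends to infinity with $\gamma$. Now use Fact \ref{fact:proper}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
The implications \eqref{i:all} $\Rightarrow$ \eqref{i:some} $\Rightarrow$ \eqref{i:nva} are clear, and \eqref{i:nva} $\Leftrightarrow$ \eqref{i:b} is Fact \ref{fact:Ben}.

Assume \eqref{i:b}, and choose $\varphi$ for $\fs=\fb$ by Lemma \ref{lem:transverse}. Write $\fb=\bigoplus\fb_i$ and $W=\prod W_i$ according to the simple ideals $\fg_i$. Some $\fb_i$ is transverse to $\varphi$. Indeed, otherwise $\varphi(w_i\fb_i)=0$ for suitable $w_i\in W_i$, and $\varphi$ would vanish on $(\prod w_i)\fb$. Proposition \ref{prop:roots} gives an admissible $\fl\subset\fg_i$ with $\fa_\fl$ transverse to $\varphi$. Thus $\fa_\fl\not\subset W\fa_\fh$, and Theorem \ref{thm:adm} gives \eqref{i:all} and the last assertion.
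\end{proof}

\section{Deformations of Fuchsian representations}\label{s:def}

\subsection{Flat connections}\label{ss:flat}

We realize $SL(2,\R)$ as $S=SU(1,1)$. Its complexified Lie algebra has the standard basis $Z,E_+,E_-$, with $[Z,E_\pm]=\pm2E_\pm$ and $[E_+,E_-]=Z$. Put
\[
A:=E_++E_-,\qquad K_0:=\exp(i\R Z).
\]
Fix a cocompact lattice $\Gamma\simeq\pi_1(\Sigma_g)$ in $S$; such lattices exist for every $g\geq2$ (see \cite{Kra}). Put $X:=\Gamma\backslash S$ and $\Sigma:=X/K_0$. Elements of the Lie algebra are regarded as vector fields on $X$. The Maurer--Cartan form $\theta=\theta_0Z+\theta_+E_++\theta_-E_-$ satisfies
\begin{equation}\label{MC}
d\theta_0=-\theta_+\wedge\theta_-,\qquad d\theta_\pm=\mp2\,\theta_0\wedge\theta_\pm,\qquad\theta_-=\overline{\theta_+}.
\end{equation}

Let $\Phi\colon S\to G$ be a homomorphism compatible with $\vartheta$. We suppress $\Phi$ from the notation, so that $\vartheta Z=Z$ and $\vartheta E_\pm=-E_\pm$. Let $\Omega^j$ be the space of $\fg$-valued $j$-forms on $X$ which are horizontal and $K_0$-equivariant. These are the forms on $\Sigma$ with values in the flat bundle defined by $\Ad\circ\Phi|_\Gamma$. The differential is $D=d+[\theta\wedge\,\cdot\,]$.

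Suppose that $\omega\in\Omega^1$ satisfies
\begin{equation}\label{flat}
D\omega+\omega\wedge\omega=0,
\end{equation}
where $\omega\wedge\omega=\frac12[\omega\wedge\omega]$. Then there is a unique map $F\colon S\to G$ with $F(e)=e$ and $F^{-1}dF=\theta+\omega$. It is single-valued because $K_0$ carries $\pi_1(S)$ and $F(yk)=F(y)\Phi(k)$ for $k\in K_0$. The relation $F(\gamma y)=\rho(\gamma)F(y)$ defines a homomorphism $\rho\colon\Gamma\to G$.

Write $\gamma=k_1\exp(tA)k_2$, with $k_1,k_2\in K_0$ and $t=t(\gamma)$. Then
\begin{equation}\label{ODE}
\rho(\gamma)=\Phi(k_1)Y(t)\Phi(k_2),\qquad \dot Y=YB,\quad Y(0)=e,
\end{equation}
where the function $B:=A+\omega(A)$ on $X$ is evaluated along the orbit $s\mapsto\Gamma k_1\exp(sA)$. A dot always denotes differentiation along the flow of $A$.

\subsection{Harmonic forms}

Define $\star\alpha:=*\vartheta\alpha$ on $\Omega^1$, where $*\theta_\pm=\pm i\theta_\pm$. Let $\mathcal K$ be the Killing form. Up to a constant, $\int_\Sigma\mathcal K(\alpha\wedge\star\beta)$ is the $L^2$ inner product. The Hodge decomposition is
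\[
\Omega^1=\mathcal H^1\oplus D\Omega^0\oplus\star D\Omega^0,
\]
where $\mathcal H^1$ consists of the harmonic forms, those with $D\alpha=D{\star\alpha}=0$. The forms in the last summand are called coexact. Let $\fz$ be the centralizer of $\Phi(S)$ in $\fg$. By the Borel density theorem, it is the space of parallel sections.

The following lemma is a version of the quadraticity theorem of Goldman--Millson \cite{GM}. We include the proof because we need the second order term.

\begin{lem}\label{lem:int}
Let $\omega_1\in\mathcal H^1$ satisfy
\begin{equation}\label{obs}
\int_\Sigma\mathcal K(\xi,\omega_1\wedge\omega_1)=0\qquad\text{for all }\xi\in\fz.
\end{equation}
Then \eqref{flat} has a real analytic family of solutions $\omega=\ep\omega_1+\ep^2\omega_2+O(\ep^3)$, where $\omega_2$ is the unique coexact form with $D\omega_2=-\omega_1\wedge\omega_1$.
\end{lem}

\begin{proof}
Let $\mathcal G\colon\Omega^2\to\star D\Omega^0$ invert $D$ on $D\Omega^1$ and vanish on harmonic $2$-forms. It has order $-1$. The analytic implicit function theorem in a H\"older space solves $\omega=\ep\omega_1-\mathcal G(\omega\wedge\omega)$ for small $\ep$, and the solution is smooth by elliptic regularity. Then $D\omega+\omega\wedge\omega$ is the harmonic part of $\omega\wedge\omega$. By Poincar\'e duality, it vanishes if $\int\mathcal K([\xi,\omega]\wedge\omega)=0$ for all $\xi\in\fz$.

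Since $\fz$ is $\vartheta$-stable, $\ad\xi$ preserves the three summands of $\Omega^1$. The pairing $\int\mathcal K(\alpha\wedge\beta)$ vanishes when one form is coexact and the other is harmonic or coexact. As $\omega-\ep\omega_1$ is coexact, the integral equals $\ep^2\int\mathcal K([\xi,\omega_1]\wedge\omega_1)$, which is zero by \eqref{obs}.
\end{proof}

We need two kinds of explicit forms. Put
\[
\mathcal A_m:=\{q\in C^\infty(X)\mid Zq=-mq,\ E_+q=0\}.
\]
This is the space of automorphic forms of weight $m$. By Riemann--Roch, its dimension is $(m-1)(g-1)$ for $m\geq3$. Let $\xi\in\fg_\C$ be a highest weight vector of weight $m$, and let $q\in\mathcal A_{m+2}$. Then \eqref{MC} gives $D(q\theta_-\xi)=0$. Since $\vartheta\xi$ is again a highest weight vector, $q\theta_-\xi$ is harmonic. Likewise, $\bar q\theta_+\xi'$ is harmonic if $\xi'$ is a lowest weight vector of weight $-m$.

Next, for a real function $\psi$ on $\Sigma$, consider the coexact form
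\[
\chi_\psi:=\star D(-i\psi Z)=\big((E_+\psi)\theta_+-(E_-\psi)\theta_-\big)Z+2\psi(\theta_+E_++\theta_-E_-).
\]
Let $\Delta:=-(E_+E_-+E_-E_+)$, which is twice the non-negative hyperbolic Laplacian on $\Sigma$. Using \eqref{MC}, we get
\begin{equation}\label{green}
D\chi_\psi=\big((\Delta+4)\psi\big)Z\,\theta_+\wedge\theta_-.
\end{equation}
The part of $\chi_\psi(A)$ commuting with $A$ is $2\psi A$, because $Z$ is a sum of eigenvectors of $\ad A$ with eigenvalues $\pm2$. By the strong maximum principle, $\psi>0$ everywhere if $(\Delta+4)\psi$ is non-negative and not identically zero.

\subsection{Singular values along the flow}\label{ss:normal}

Suppose now that $\fg\subset\End(V)$ for a Hermitian vector space $V$, and that $\vartheta\xi=-\xi^*$ on $\fg$. Let $V(a)$ be the eigenspace of $A$ with eigenvalue $a$. For $M\in\End(V)$, write $M_{ab}\colon V(b)\to V(a)$ for its blocks, and put $\Herm M:=(M+M^*)/2$.

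Take $\omega$ as in Lemma \ref{lem:int}, and put $u:=\omega_1(A)$ and $u':=\omega_2(A)$. For a continuous function $f$ on $X$ and a real $\lambda\neq0$, the equation $\dot y+\lambda y=f$ has a unique continuous solution, obtained by integrating over the past or the future of the flow. Define $p$ by $p_{aa}=0$ and
\begin{equation}\label{p}
\dot p_{ab}+(a-b)p_{ab}=-u_{ab}\qquad(a\neq b).
\end{equation}
Let $P=1+\ep p+\ep^2p'$, with $p'$ chosen below. Replacing $Y(s)$ by $P(0)^{-1}Y(s)P(s)$ changes the logarithms of the singular values by a bounded amount. It replaces $B$ by
\[
\widetilde B=P^{-1}(BP+\dot P)=A+\ep u^0+\ep^2\big(u'+up-pu^0+[A,p']+\dot p'\big)+O(\ep^3),
\]
where $u^0:=\bigoplus_au_{aa}$. Choose the off-diagonal blocks of $p'$, as in \eqref{p}, to remove those of the $\ep^2$ term. Then, uniformly on $X$,
\begin{equation}\label{normal}
\widetilde B=A+\ep u^0+\ep^2\bigoplus_aM_a+O(\ep^3),\qquad
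M_a=u'_{aa}+\sum_{b\neq a}u_{ab}p_{ba}+\dot p'_{aa}.
\end{equation}
The blocks $p'_{aa}$ are still free.

Fix $a$, and let $f$ run over an orthonormal basis of $V(a)^\perp$ consisting of eigenvectors of $A$, with eigenvalues $b_f$. Let $u_f$ and $p_f$ be the restrictions of the rows $f^*u$ and $f^*p$ to $V(a)$. In all our examples, the $V(a)$-component of $uf$ is $\nu_fu_f^*$ for a sign $\nu_f$. By \eqref{p}, the contribution of $f$ to $M_a$ is then
\[
\nu_fu_f^*p_f=-\nu_f\,\dot p_f^{\,*}p_f+\nu_f(a-b_f)\,p_f^*p_f.
\]
The choice $p'_{aa}=\frac12\sum_f\nu_fp_f^*p_f$ therefore gives
\begin{equation}\label{second}
\Herm M_a=\Herm u'_{aa}+\sum_f\nu_f(a-b_f)\,p_f^*p_f.
\end{equation}

We estimate the singular values $\sigma_1\geq\sigma_2\geq\cdots$ by the standard method of quadratic forms.

\begin{lem}\label{lem:sing}
Let $\dot Y=YB$ and $Y(0)=1$. Let $J$ be a Hermitian involution of $V$ whose positive eigenspace has dimension $j$. If $BJ+JB^*\geq2\kappa J$ for a continuous real function $\kappa$, then
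\[
\log\sigma_j(Y(t))\geq\int_0^t\kappa\geq\log\sigma_{j+1}(Y(t)).
\]
\end{lem}

\begin{proof}
Put $r=\exp\int_0^t\kappa$. The derivative of $r^{-2}YJY^*$ is non-negative, so $YJY^*\geq r^2J$. Hence $|Y^*y|\geq r|y|$ if $Jy=y$, and $|Y^*y|\leq r|y|$ if $JY^*y=-Y^*y$. These subspaces have dimension $j$ and codimension $j$, respectively. Apply the min-max principle.
\end{proof}

\section{Cartan projections in admissible subalgebras}\label{s:cartan}

In this section we prove Proposition \ref{prop:cartan}.

\subsection{Small representations}\label{ss:reps}

Let $V_1,V_2,V_3$ be the irreducible complex representations of $S$ of dimensions $1,2,3$. They have orthonormal bases of $Z$-eigenvectors
\[
e;\qquad e_+,e_-;\qquad v_+,v_0,v_-,
\]
with $E_+e_-=e_+$, $E_+v_-=\sqrt2v_0$, $E_+v_0=\sqrt2v_+$ and $E_-=E_+^*$. They carry invariant Hermitian forms which are diagonal in these bases, with signs
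\[
(+);\qquad(-,+);\qquad(+,-,+).
\]
We write $\dagger$ for adjoints with respect to these indefinite forms. They also carry invariant conjugations, which fix $e$ and $v_0$ and exchange the indices $+$ and $-$.

Define highest weight vectors $\tau_0\colon V_3\to V_1$, $\tau_1\colon V_2\to V_1$ and $\tau_3\colon V_2\to V_3$, of weights $2$, $1$ and $1$, by
\[
\tau_0v_-=e,\qquad\tau_1e_-=e,\qquad\tau_3e_-=\sqrt{1/3}\,v_0,\qquad\tau_3e_+=\sqrt{2/3}\,v_+,
\]
the other basis vectors being sent to $0$. We have
\[
\tau_0^\dagger=\tau_0^*,\qquad\tau_1^\dagger=\tau_1^*,\qquad\tau_3^\dagger=-\tau_3^*.
\]
The unit eigenvectors of $A$ in $V_2$ and $V_3$, indexed by their eigenvalues, are
\[
f_{\pm1}=\frac{e_+\pm e_-}{\sqrt2},\qquad f_{\pm2}=\frac{v_+\pm\sqrt2v_0+v_-}{2},\qquad f_0=\frac{v_+-v_-}{\sqrt2}.
\]
They satisfy
\begin{equation}\label{CG}
\tau_1f_1=\frac{e}{\sqrt2},\qquad\tau_3f_{\pm1}=\frac{f_{\pm2}}{\sqrt3}+\frac{f_0}{\sqrt6}.
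\end{equation}

We realize $\fso(k,2k+1)$ on the real points of
\[
V=(V_3\otimes\C^k)\oplus V_1,
\]
and $\fsu(k,k+2)$ on
\[
V=V_3\oplus(V_2\otimes\C^{k-1})\oplus V_1.
\]
The positive eigenvalues $a_1,\dots,a_k$ of $A$ are $2,\dots,2$ in the first case and $2,1,\dots,1$ in the second. Given $\eta\in(0,1)$ and an integer $n\geq0$, attach the number $\lambda_j:=\eta^{n+j}$ to the $j$-th of them. For $a>0$, let $\Lambda_a$ be the diagonal matrix on $V(a)$ formed by the corresponding $\lambda_j$.

\begin{lem}\label{lem:model}
Suppose that $g\geq2$ and $2g>k$. For either algebra there are $c_1,C_1>0$ with the following property. For every sufficiently small $\eta$, there is a harmonic form $\omega_1$ satisfying \eqref{obs} such that, for each positive eigenvalue $a$ of $A$,
\[
u_{aa}=0,\qquad M_a=-\Lambda_aN_a\Lambda_a,\qquad\Herm N_a\geq c_1,\qquad\|N_a\|\leq C_1
\]
everywhere on $X$.
\end{lem}

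We first explain how to compute $\Herm u'_{aa}$. The space $V(a)$ lies in one summand $V_d\otimes\C^m$ of $V$. The operators $D$ and $\star$ preserve the blocks of $\End(V)$ and their isotypic components. Suppose that the component of $\omega_1\wedge\omega_1$ in $\fsl(2,\C)\otimes\End(\C^m)\subset\End(V_d\otimes\C^m)$ is $(Z\otimes R)\,\theta_+\wedge\theta_-$, with $R$ Hermitian. By \eqref{green}, the same component of $\omega_2$ is $-\chi_\Psi$, where $\Psi:=(\Delta+4)^{-1}R$ is matrix-valued. The remaining components of this block contribute to $u'_{aa}$ through terms $1\otimes L$ and, if $d=3$, $(A^2-\frac83)\otimes L'$. Since $A^\dagger=-A$ and $(u')^\dagger=-u'$, the matrices $L$ and $L'$ are skew-Hermitian. Hence
\begin{equation}\label{uprime}
\Herm u'_{aa}=-2a\,(\Delta+4)^{-1}R.
\end{equation}

We shall also use the following observation. If $Q$ is a row of linearly independent automorphic forms of the same weight, then $(\Delta+4)^{-1}(Q^*Q)$ is positive definite at every point of $\Sigma$. This is the maximum principle applied to $|Qz|^2$ for each vector $z\neq0$.

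\subsection{Proof of Lemma \ref{lem:model} for $\fso(k,2k+1)$}

We have $\dim\mathcal A_4=3g-3\geq k$. Choose an $L^2$-orthonormal row $Q=(q_1,\dots,q_k)$ in $\mathcal A_4$. Put $\Lambda=\Lambda_2$ and
\[
T:=\theta_-\,\tau_0\otimes Q\Lambda+\theta_+\,\bar\tau_0\otimes\bar Q\Lambda,\qquad\omega_1:=T-T^*.
\]
This is a harmonic form with values in $\fso(k,2k+1)$. The form $\omega_1\wedge\omega_1$ vanishes on $V_1$. On $V_3\otimes\C^k$ it equals
\[
\big(-\tau_0^*\tau_0\otimes\Lambda Q^*Q\Lambda+\bar\tau_0^*\bar\tau_0\otimes\Lambda\bar Q^*\bar Q\Lambda\big)\,\theta_+\wedge\theta_-.
\]
Its partial trace over $V_3$ has integral zero, by orthonormality. Since $\fz=\fso(k)$, condition \eqref{obs} holds.

The projections $\tau_0^*\tau_0=\diag(0,0,1)$ and $\bar\tau_0^*\bar\tau_0=\diag(1,0,0)$ have components $-Z/4$ and $Z/4$ in $\fsl(2,\C)$. Thus
\[
R=\tfrac14\Lambda(Q^*Q+\bar Q^*\bar Q)\Lambda.
\]
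The map $u$ sends $V(2)$ into $\C e\subset V(0)$, so $u_{22}=0$. The only term in the sum \eqref{second} is that of $f=e$, for which $\nu_e=-1$; it is therefore non-positive. By \eqref{uprime},
\[
\Herm M_2\leq-\Lambda\,(\Delta+4)^{-1}(Q^*Q+\bar Q^*\bar Q)\,\Lambda.
\]
Finally, every term of $M_2$ has the form $\Lambda(\cdots)\Lambda$ with the middle factor independent of $\eta$. The lemma follows by compactness of $X$.\qed

\subsection{Proof of Lemma \ref{lem:model} for $\fsu(k,k+2)$}

We have $\dim\mathcal A_3=2g-2\geq k-1$. Choose a unit vector $q\in\mathcal A_4$ and an orthonormal row $Q=(q_2,\dots,q_k)$ in $\mathcal A_3$. Put $\Lambda=\Lambda_1$ and
\[
r:=\big(1+(\lambda_2^2+\dots+\lambda_k^2)/\lambda_1^2\big)^{1/2}=1+O(\eta^2).
\]
Define the harmonic form $\omega_1:=T-T^\dagger$, where
\[
T:=\lambda_1\big(q\,\theta_-\tau_0+r\bar q\,\theta_+\bar\tau_0\big)+\theta_-(\tau_1+\tau_3)\otimes Q\Lambda.
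\]
Since $\tau_3^*\tau_3-\tau_1^*\tau_1=\diag(\frac23,\frac13)-\diag(0,1)=\frac23Z$, the diagonal blocks of $\omega_1\wedge\omega_1$ are $\theta_+\wedge\theta_-$ times
\begin{align*}
&\tfrac23Z\otimes\Lambda Q^*Q\Lambda&&\text{on }V_2\otimes\C^{k-1},\\
&\lambda_1^2(1-r^2)|q|^2+Q\Lambda^2Q^*&&\text{on }V_1,\\
&\lambda_1^2|q|^2(r^2\bar\tau_0^*\bar\tau_0-\tau_0^*\tau_0)+O(\lambda_1^2\eta^2)&&\text{on }V_3.
\end{align*}
The first block has zero partial trace over $V_2$. The second has integral zero by the choice of $r$. The total trace is zero, so the trace of the third block also has integral zero. As $\fz=\mathfrak s(\mathfrak u(1)\oplus\mathfrak u(k-1)\oplus\mathfrak u(1))$, this proves \eqref{obs}. Clearly $u_{11}=0$ and $u_{22}=0$.

Consider $a=1$. By \eqref{CG}, the non-zero rows $u_f$ are
\[
u_e=Q\Lambda/\sqrt2,\qquad u_{f_0}=Q\Lambda/\sqrt6,\qquad u_{f_2}=Q\Lambda/\sqrt3,
\]
with signs $\nu_e=-1$ and $\nu_{f_0}=\nu_{f_2}=1$. Let $y$ and $y'$ be the continuous solutions of $\dot y-y=-Q$ and $\dot y'+y'=-Q$. The sum in \eqref{second} is
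\[
\Lambda\Big(\big(-\tfrac12+\tfrac16\big)y^*y-\tfrac13y'^*y'\Big)\Lambda\leq0.
\]
Together with \eqref{uprime}, this gives
\[
\Herm M_1\leq-\tfrac43\,\Lambda\,(\Delta+4)^{-1}(Q^*Q)\,\Lambda.
\]
As before, $\Lambda^{-1}M_1\Lambda^{-1}$ is independent of $\eta$.

For $a=2$, the terms involving $Q$ are $O(\lambda_1^2\eta^2)$. The others are computed as in the orthogonal case. We obtain $M_2=O(\lambda_1^2)$ and
\[
\Herm M_2\leq-\lambda_1^2\big((1+r^2)(\Delta+4)^{-1}|q|^2+O(\eta^2)\big).
\]
This proves the lemma for small $\eta$.\qed

\subsection{Separation of the singular values}

\begin{lem}\label{lem:sep}
There are $c_2,C_2>0$ with the following property. Take $\eta$ sufficiently small, $\omega_1$ as in Lemma $\ref{lem:model}$, and then $\ep>0$ sufficiently small. For any solution $Y$ of \eqref{ODE}, the $k$ largest logarithmic singular values of $Y(t)$ can be numbered as $x_j=a_jt-\delta_j$, with
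\begin{equation}\label{delta}
c_2\ep^2\lambda_j^2\,t-O(1)\leq\delta_j\leq C_2\ep^2\lambda_j^2\,t+O(1).
\end{equation}
The terms $O(1)$ are independent of $t$ and of the orbit.
\end{lem}

\begin{proof}
We may work with $\widetilde B$. Fix a positive eigenvalue $a$, put $m=\dim V(a)$, and renumber so that $\Lambda_a=\diag(\lambda_1,\dots,\lambda_m)$. For $0\leq j\leq m$, write $y\in V(a)$ as $(y',y'')$, where $y'$ consists of the first $j$ coordinates. Let $J$ be $+1$ on $V(b)$ for $b>a$, be $-1$ on $V(b)$ for $b<a$, and send $(y',y'')$ to $(-y',y'')$.

Put $(z',z'')=\Lambda_ay$ and $C_2=2C_1+4C_1^2/c_1$. Then
\begin{align*}
\langle(M_aJ+JM_a^*)y,y\rangle&=2\operatorname{Re}\langle N_a(z',-z''),(z',z'')\rangle\\
&\geq2c_1|z'|^2-4C_1|z'||z''|-2C_1|z''|^2\\
&\geq c_1|z'|^2-C_2|z''|^2\\
&\geq c_1\lambda_j^2|y'|^2-C_2\lambda_{j+1}^2|y''|^2.
\end{align*}
Let $\kappa=a-\ep^2\delta$ for a constant $\delta$ with
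\[
C_2\lambda_{j+1}^2<2\delta<c_1\lambda_j^2,
\]
where the left inequality is omitted if $j=m$ and the right one if $j=0$. By \eqref{normal}, the Hermitian matrix $\widetilde BJ+J\widetilde B^*-2\kappa J$ is at least a positive multiple of $\ep^2$ on $V(a)$. It is at least $1$ on every other $V(b)$, and its off-diagonal blocks are $O(\ep^3)$. It is therefore positive for small $\ep$.

Put $\ell=\sum_{b>a}\dim V(b)$ and $x_i=\log\sigma_{\ell+m+1-i}$ for $1\leq i\leq m$. Lemma \ref{lem:sing} gives $x_j\leq\kappa t$ if $j\geq1$, and $x_{j+1}\geq\kappa t$ if $j<m$. When $C_2\eta^2<c_1/4$, we may take $\delta=c_1\lambda_j^2/4$ in the first inequality and $\delta=C_2\lambda_{j+1}^2$ in the second. This proves \eqref{delta} with $c_2=c_1/4$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:cartan}$]
Identify each simple ideal of $\fl$ with its model, compatibly with the Cartan involutions, and map $\fsu(1,1)$ diagonally into $\fl$. Since $G$ is linear, this integrates to $\Phi\colon S\to G$.

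Let $x_1,\dots,x_r$ be the standard coordinates on the split subspaces of the ideals other than $\fsl(2,\R)$, listed ideal by ideal. Choose the integers $n$ so that $\lambda_j=\eta^j$ for $1\leq j\leq r$. Let $\omega$ be the sum of the solutions of \eqref{flat} given by Lemmas \ref{lem:int} and \ref{lem:model}, with the same $\ep$ in all ideals. If there is an ideal $\fsl(2,\R)$, leave it undeformed, call its coordinate $x_{r+1}$, and put $a_{r+1}=1$.

Let $\rho\colon\Gamma\to G$ be the holonomy of $\theta+\omega$. Solve \eqref{ODE} in the simply connected group with Lie algebra $\fl$, and use the Cartan decomposition of that group. By Lemma \ref{lem:sep}, we get $\rho(\gamma)\in K\exp(x(\gamma))K$, where, with $t=t(\gamma)$,
\[
x_j(\gamma)=a_jt-\delta_j\quad(j\leq r),\qquad x_{r+1}(\gamma)=t,
\]
and the $\delta_j$ satisfy \eqref{delta}.

Let $\varphi=\sum\varphi_jx_j\in\mathcal F$. If $\sum\varphi_ja_j\neq0$, the required estimate holds for small $\ep$. Otherwise $\varphi_j\neq0$ for some $j\leq r$. For the first such $j$,
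\[
|\varphi(x(\gamma))|=\Big|\sum_{i\leq r}\varphi_i\delta_i\Big|\geq\ep^2\eta^{2j}\Big(c_2|\varphi_j|-C_2\eta^2\sum_{i}|\varphi_i|\Big)t-O(1).
\]
Choose $\eta$ so small that the bracket is positive for all such $\varphi\in\mathcal F$, and then choose $\ep$.
\end{proof}

\section{Admissible subalgebras and restricted roots}\label{s:roots}

\subsection{Proof of Proposition \ref{prop:roots}}

We begin with three remarks.

\begin{enumerate}
\item[(a)] We may replace $\fg$ by a $\vartheta$-stable semisimple subalgebra which contains $\fa$ and has the same Weyl group. There is always a split subalgebra of this kind \cite[Th\'eor\`eme 7.2]{BT}.
\item[(b)] If $\varphi$ is a multiple of a root, we take for $\fl$ a principal $\fsl(2,\R)$ of this split subalgebra. Its neutral element is regular, so $\fa_\fl$ is transverse to $\varphi$.
\item[(c)] Strongly orthogonal roots $\beta_1,\dots,\beta_r$ give commuting copies of $\fsl(2,\R)$. Their diagonal is admissible, with $\fa_\fl=\R\sum\beta_i^\vee$.
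\end{enumerate}

By the classification of real simple Lie algebras, the following four cases cover all $\fg$ outside \eqref{list}.

\medskip\noindent\emph{Case 1: $\fg$ is complex, or $\fg=\fsu^*(2n)$.}
By (a), we replace $\fsu^*(2n)$ by $\fsl(n,\C)$. The element $w_0$ is the product of the reflections in the strongly orthogonal roots $\beta_1,\dots,\beta_r$ of Kostant's cascade \cite{Kos}. Thus their coroots span $\fb$. The corresponding copies of $\fsl(2,\C)$ commute, and their sum is admissible with $\fa_\fl=\fb$.

\medskip\noindent\emph{Case 2: $\rank_\R\fg\leq2$.}
Assume that $\fg$ is split. In types $A_1$ and $A_2$, the highest coroot spans $\fb$. In types $B_2$ and $G_2$, the line $\ker\varphi$ cannot contain both a long and a short coroot. In either situation (c), with one root, applies.

\medskip\noindent\emph{Case 3: $\fg$ is not complex, and its restricted root system is $B_p$, $C_p$, $BC_p$ or $D_p$ with $p\geq3$.}
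This includes $\fsl(4,\R)\simeq\fso(3,3)$. If $p=3$, we assume that $\fg$ is split. If $p\geq4$, we use (a) to replace $\fsu(p,q)$, $\fsp(p,q)$ and $\fso^*(2n)$ by the subalgebra $\fsu(p,p)$, where $p$ is the real rank. The other algebras with $p\geq4$ are $\fsp(4,\R)$ and $\fso(p,q)$ with $q\geq2p-4$.

Use standard coordinates, in which $W$ acts by signed permutations. Let $m$ be the number of non-zero coefficients of $\varphi$. By (c), applied to $x_1+x_2,\ x_3+x_4,\dots$, there is an admissible subalgebra whose split subspace is spanned by
\[
x^0=(1,\dots,1)\quad(p\text{ even}),\qquad x^0=(1,\dots,1,0)\quad(p\text{ odd}).
\]

Suppose that $m=1$. Then (b) applies, except in types $D_3$ and $D_4$. In type $D_3$, the space $\fb=\{x_3=0\}$ would not be transverse to $\varphi$. In type $D_4$, the line $\R x^0$ is transverse.

Suppose that $m=2$. If the two coefficients have equal absolute values, then (b) applies. Otherwise $\R x^0$ is transverse.

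Suppose that $m\geq3$. Then the subspace $\{x_{p-1}=x_p=0\}$ is transverse. It occurs as $\fa_\fl$ in the following ways:
\begin{itemize}
\item for $p=3$, by (c), using the root $x_1$, the root $2x_1$, or the two roots $x_1\pm x_2$;
\item for $\fsu(p,p)$, with $\fl=\fsu(p-2,p)$;
\item for $\fso(p,q)$, with $\fl=\fso(p-3,2p-5)\oplus\fso(3,1)\subset\fso(p,2p-4)$.
\end{itemize}
There remains $\fsp(4,\R)$. Since $\fsl(2,\C)\subset\fsp(2,\R)$, it contains $\fsl(2,\C)\oplus\fsl(2,\C)$ and $\fsl(2,\C)\oplus\fsl(2,\R)$, with split subspaces $\{(s,s,t,t)\}$ and $\{(s,s,t,0)\}$. If the first is not transverse, the absolute values of the coefficients of $\varphi$ are equal in pairs. As $m\geq3$, none of them is zero, and so the second is transverse.

\medskip\noindent\emph{Case 4: $\fg$ is not complex, and its restricted root system is $F_4$.}
Assume that $\fg=\mathfrak f_{4(4)}\supset\fso(4,5)$. Identify $\fa$ with $\fa^*$, the roots being $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Consider the admissible subalgebras
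\[
\fso(2,5),\qquad\fso(1,3)\oplus\fsl(2,\R)\subset\fso(1,3)\oplus\fso(3,2),
\]
with split subspaces $\langle e_1,e_2\rangle$ and $\langle e_1,e_2+e_3\rangle$.

If the first plane is not transverse, we may assume that $\varphi=(0,0,a,b)$. By (b), we may also assume that $ab\neq0$ and $|a|\neq|b|$. The roots orthogonal to $\varphi$ are then $\pm e_1$, $\pm e_2$ and $\pm e_1\pm e_2$. Among these, a long root is never orthogonal to a short one. Every $W$-translate of the second plane contains such an orthogonal pair, so the second plane is transverse.

\medskip
In every case, the simple ideals of $\fl$ have the stated real ranks.\qed

\subsection{Proof of Corollary \ref{cor:BM}}

The algebra $\fg$ is classical. Use standard coordinates on $\fa$, so that the non-zero weights of the standard representation are the $x_i$ in type $A$, and the $\pm x_i$ otherwise. There are at least $27$ coordinates. Put
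\[
\varphi:=x_1+2x_2-3x_3,\qquad H:=\exp(\ker\varphi).
\]

Let $x\in\fa$ be the neutral element of an $\fsl_2$-triple, and let $m$ be its largest eigenvalue in the standard representation. If $m\geq7$, then $m$, $m-6$ and $m-4$ are positive eigenvalues, and $m+2(m-6)-3(m-4)=0$. If $m\leq6$, the coordinates of $x$ are integers in $[-6,6]$, so three of them are equal. In both cases $x\in W\ker\varphi$. By Fact \ref{fact:proper}, no subgroup locally isomorphic to $SL(2,\R)$ acts properly. Hence no non-compact semisimple subgroup does.

On the other hand, $\fg$ contains $\fsl(n,\R)$, $\fsp(p,\R)$ or $\fso(p,p)$ with the same $\fa$ and the same coordinates. Fill this subalgebra with blocks of the following kinds, followed in the first and third cases by at most one $\fsl(2,\R)$:
\[
\fsl(2,\C)\subset\fsl(4,\R),\qquad\fsl(2,\C)\subset\fsp(2,\R),\qquad\fso(4,\C)\subset\fso(4,4).
\]
We get an admissible $\fl$ whose simple ideals have real rank one. At most one coordinate vanishes identically on $\fa_\fl$. The other coordinates fall into groups with independent parameters. In type $A$ these groups have the form $(s,s,-s,-s)$ or $(s,-s)$, and otherwise they have the form $(s,s)$.

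A signed sum of a non-empty subset of $\{1,2,-3\}$ vanishes only if it has three terms, all with the same sign. No group can produce such a sum. Thus $\fa_\fl$ is transverse to $\varphi$, and Theorem \ref{thm:adm} applies for every $g\geq2$.\qed

\section{Okuda's homogeneous space}\label{s:okuda}

\begin{proof}[Proof of Theorem $\ref{thm:okuda}$]
Realize $\fsl(5,\R)$ on the real points of $V_3\oplus V_2$, with the notation of Section \ref{ss:reps}. The eigenvalues $2,1,0,-1,-2$ of $A$ are simple, and we index the coordinates of $\fa$ by them. Choose a non-zero $q\in\mathcal A_3$, and define the harmonic form $\omega_1:=T+T^*$, where
\[
T:=q\,\theta_-\tau_3+\bar q\,\theta_+\bar\tau_3.
\]
The form $\omega_1\wedge\omega_1$ is block diagonal. It equals $\frac13|q|^2Z\,\theta_+\wedge\theta_-$ on $V_2$, and $-\frac13|q|^2Z\,\theta_+\wedge\theta_-$ on $V_3$. Both blocks are traceless, so \eqref{obs} holds.

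Put $\psi:=\frac13(\Delta+4)^{-1}|q|^2>0$. By \eqref{green}, $\omega_2$ is $-\chi_\psi$ on $V_2$ and $\chi_\psi$ on $V_3$. Hence
\[
(u'_{aa})_{a=2,\dots,-2}=(4\psi,-2\psi,0,2\psi,-4\psi).
\]
The matrix $u$ is Hermitian with zero diagonal. Put $q_\pm:=q\pm\bar q$. The conjugation fixes $f_1$ and $f_{\pm2}$, and negates $f_0$ and $f_{-1}$. By \eqref{CG}, the non-zero entries of $u$ below the diagonal are therefore
\[
u_{1,2}=\frac{q_+}{\sqrt3},\qquad u_{0,1}=\frac{q_-}{\sqrt6},\qquad u_{-1,0}=\frac{q_+}{\sqrt6},\qquad u_{-2,-1}=\frac{q_-}{\sqrt3}.
\]
Let $y_\pm$ be the continuous solution of $\dot y_\pm-y_\pm=-q_\pm$, and put $I_\pm:=|y_\pm|^2$.

As in \eqref{second}, the real part of $u_{a,a-1}p_{a-1,a}$ is $|p_{a-1,a}|^2$ modulo a derivative along the flow. Moreover, \eqref{p} shows that $u_{ab}p_{ba}+u_{ba}p_{ab}$ is the derivative of $-p_{ab}p_{ba}$. So we can choose the $p'_{aa}$ in such a way that the functions $m_a:=\operatorname{Re}M_a$ are
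\begin{gather*}
m_2=4\psi+\tfrac13I_+,\qquad m_1=-2\psi-\tfrac13I_++\tfrac16I_-,\qquad m_0=\tfrac16I_+-\tfrac16I_-,\\
m_{-1}=2\psi-\tfrac16I_++\tfrac13I_-,\qquad m_{-2}=-4\psi-\tfrac13I_-.
\end{gather*}

Apply Lemma \ref{lem:sing} to $\widetilde B$ with $\kappa=a+\ep^2m_a\mp C\ep^3$, for a large constant $C$. Here $J$ is $+1$ on $V(b)$ for $b>a$, is $-1$ on $V(b)$ for $b<a$, and is $\pm1$ on $V(a)$. We find that the coordinates of $\mu(\rho(\gamma))$ are
\[
x_a=at+\ep^2\int_0^tm_a+O(\ep^3t+1),\qquad t=t(\gamma).
\]

The set $W\fa_\fh$ is the union of the hyperplanes $3x_a+2x_b+x_c=0$, with $a,b,c$ distinct. If $3a+2b+c\neq0$, this form grows linearly in $t$ for small $\ep$. The only other triples are $(0,1,-2)$ and $(0,-1,2)$. For these,
\begin{align*}
3m_0+2m_1+m_{-2}&=-8\psi-\tfrac16I_+-\tfrac12I_-\leq-8\min\psi,\\
3m_0+2m_{-1}+m_2&=8\psi+\tfrac12I_++\tfrac16I_-\geq8\min\psi.
\end{align*}
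So these two forms also grow linearly in absolute value for small $\ep>0$. Fact \ref{fact:proper} completes the proof.
\end{proof}

\section{Symmetric pairs}\label{s:symm}

A homomorphism $\Phi\colon SL(2,\R)\to G$ is \emph{even} if all eigenvalues of $\ad A$ on $\fg$ are even. We use two known results.

\begin{fact}[Okuda \cite{Oku13,Oku17}; see {\cite[Section 1.3]{KOT}}]
Under the assumptions of Theorem $\ref{thm:symm}$, the group $SL(2,\R)$ acts properly on $G/H$ via an even homomorphism.
\end{fact}

\begin{fact}[Kassel {\cite[Theorem 1.3]{Kas}}]
In Setting $\ref{setting}$, suppose that $SL(2,\R)$ acts properly on $G/H$ via $\Phi$, and let $\Gamma$ be a torsion-free cocompact lattice of $SL(2,\R)$. Then $\Gamma$ acts properly discontinuously on $G/H$ via every homomorphism sufficiently close to $\Phi|_\Gamma$.
\end{fact}

Theorem \ref{thm:symm} thus follows from the next proposition. For large genus it is due to \cite{KOT}; see also Kim--Pansu \cite{KP}, who treat classical groups in genus at least $2(\dim G)^2$.

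\begin{prop}
Let $\Phi$ be even, and let $\Gamma\simeq\pi_1(\Sigma_g)$ be a cocompact lattice of $SL(2,\R)$, with $g\geq2$ arbitrary. Then $\Phi|_\Gamma$ is a limit of homomorphisms with Zariski-dense image in $G$.
\end{prop}

\begin{proof}
We may assume that $\Phi$ is compatible with $\vartheta$. Let $\fs\subset\fg$ be the image of $\fsl(2,\R)$.

\medskip\noindent\emph{Step 1: two generators of $\fg$.}
Let $\xi_0$ be a sum of non-zero elements, one from each simple ideal to which $\fs$ projects trivially. Then $\xi_0\in\fz$, and $A+\xi_0$ has a non-zero component in every simple ideal of $\fg_\C$. Its complex adjoint orbit therefore spans $\fg_\C$. Since the orbit is irreducible, there is a Cartan subalgebra for which all root components of $A+\xi_0$ are non-zero. Take $\xi_1$ in this Cartan subalgebra such that the roots have distinct non-zero values on $\xi_1$. Then $A+\xi_0$ and $\xi_1$ generate all root spaces, and hence $\fg_\C$. Generation is a Zariski-open condition on $\xi_1$, so we may replace $\xi_1$ by an element of $\fg$.

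\medskip\noindent\emph{Step 2: an unobstructed class.}
As $\Phi$ is even, $\fg=\bigoplus_{i\geq0}V_{2i+1}\otimes U_i$, where $V_{2i+1}$ now denotes the real irreducible module and $U_i$ is a multiplicity space. The cup product is a symplectic form on $H^1(\Gamma,V_{2i+1})$. A Lagrangian subspace $L_i$ has dimension $(2i+1)(g-1)\geq2i+1$ for $i\geq1$, and dimension $g\geq2$ for $i=0$.

The component of $\xi_1$ in $V_{2i+1}\otimes U_i$ involves at most $2i+1$ vectors of $U_i$, and $\xi_0$ involves one more vector of $U_0$. So there are vectors $z_{ij}\in U_i$, at most $\dim L_i$ in number for each $i$, such that the submodules $V_{2i+1}\otimes z_{ij}$ span a space containing $\xi_0$ and $\xi_1$. Choose linearly independent classes $c_{ij}\in L_i$, and let $\omega_1$ be the harmonic form in the class $\sum c_{ij}\otimes z_{ij}$.

The isotypic components of $\fg$ are orthogonal for $\mathcal K$, and $\mathcal K$ is a tensor product form on each. The algebra $\fz$ acts only on the $U_i$. Since the $L_i$ are isotropic, \eqref{obs} holds. Lemma \ref{lem:int} gives an analytic family $\rho_\ep$ with $\rho_0=\Phi|_\Gamma$. The cocycle $c(\gamma):=\frac{d}{d\ep}\big|_{\ep=0}\rho_\ep(\gamma)\rho_0(\gamma)^{-1}$ represents the class of $\omega_1$.

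\medskip\noindent\emph{Step 3: logarithms.}
Since $\Phi$ is even, $\Ad\rho_0(\gamma)=\exp\ad A_\gamma$ for a hyperbolic element $A_\gamma\in\fs$. Fix a finite generating set of $\Gamma$ for which the $A_\gamma$ span $\fs$. The exponential map is a local diffeomorphism at each $A_\gamma$. Thus, for the generators,
\[
\Ad\rho_\ep(\gamma)=\exp\ad A_\gamma(\ep),\qquad A_\gamma(\ep)=A_\gamma+\ep A_\gamma'+O(\ep^2),
\]
with $A_\gamma(\ep)\in\fg$ analytic in $\ep$. Let $\fl_\ep$ be the subalgebra generated by these elements.

For all but countably many small $\ep$, no integral combination of the eigenvalues of $\ad A_\gamma(\ep)$ lies in $2\pi i\Z\setminus\{0\}$. Indeed, the product of one such relation over all orderings of the eigenvalues is analytic in $\ep$. It is non-zero at $\ep=0$, where the eigenvalues are real. For the remaining $\ep$, the Jordan decomposition shows that the Zariski closure of the cyclic group generated by $\Ad\rho_\ep(\gamma)$ contains $\exp(\R\ad A_\gamma(\ep))$. It therefore suffices to prove that $\fl_\ep=\fg$ for all small $\ep\neq0$.

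\medskip\noindent\emph{Step 4: generation.}
Suppose that $\fl_{\ep_n}\neq\fg$ for a sequence of non-zero $\ep_n\to0$. After passing to a subsequence, $\fl_{\ep_n}$ converges to a proper subalgebra $\fl_\infty\supset\fs$. Choose an $\fs$-invariant complement $\mathfrak n$ of $\fl_\infty$, with projection $\pi\colon\fg\to\mathfrak n$. Then $\fl_{\ep_n}$ is the graph of a linear map $R_n\colon\fl_\infty\to\mathfrak n$, and $R_n\to0$.

Since $A_\gamma(\ep_n)\in\fl_{\ep_n}$, we have $\ep_n^{-1}R_nA_\gamma\to\pi(A'_\gamma)$. So $\ep_n^{-1}R_n|_\fs$ converges to a linear map $R\colon\fs\to\mathfrak n$. Since each $\fl_{\ep_n}$ is a subalgebra, $R$ is a derivation. By Whitehead's lemma, $R=[\zeta,\,\cdot\,]$ for some $\zeta\in\mathfrak n$. Hence, for every generator $\gamma$,
\[
\pi(c(\gamma))=\frac{e^{\ad A_\gamma}-1}{\ad A_\gamma}\,[\zeta,A_\gamma]=\zeta-\Ad(\rho_0(\gamma))\zeta.
\]
Thus $\sum c_{ij}\otimes z_{ij}$ maps to zero in $H^1(\Gamma,\fg/\fl_\infty)$. As the $c_{ij}$ are linearly independent, $\fl_\infty$ contains every $V_{2i+1}\otimes z_{ij}$. It then contains $A+\xi_0$ and $\xi_1$, and so it equals $\fg$. This is a contradiction.
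\end{proof}

\end{document}
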